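\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\V}{\mathcal{V}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ga}{\Gamma}
\newcommand{\ga}{\gamma}
\newcommand{\al}{\alpha}
\newcommand{\de}{\delta}
\newcommand{\ov}{\overline}
\newcommand{\M}{\mathrm{M}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\Co}{\mathrm{Co}}
\newcommand{\T}{^{\mathsf T}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\tr}{tr}

\title{Sporadic neighbour-transitive codes without a computer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Neunh\"offer and Praeger classified the codes in Johnson graphs that have minimum distance at least $3$ and are neighbour-transitive under a sporadic $2$-transitive group. Their proof relies on computer searches through subgroups and on computed minimum distances. We give a proof that can be checked by hand. One argument on cosets of the Golay code handles all the large Mathieu groups. For $\HS$ and $\Co_3$, a cubic identity for equiangular lines leaves five possible codeword sizes for each group, and the same lines yield the minimum distances.
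\end{abstract}

\section{Introduction}\label{intro}

Neighbour-transitive codes are a group-theoretic relative of the completely regular codes of Delsarte \cite{Del}; see \cite{HP} for a survey. This paper gives a simpler proof of the sporadic part of their classification in Johnson graphs.

Let $\V$ be a set of $v$ \emph{points}, and write $\ov\al=\V\setminus\al$ for $\al\subseteq\V$. The vertices of the \emph{Johnson graph} $J(v,k)$ are the $k$-subsets of $\V$, and its distance function is $d(\al,\beta)=k-|\al\cap\beta|$. Its automorphism group is $\Sym(\V)$ if $k\ne v/2$, and $\Sym(\V)\times\langle\tau\rangle$ with $\tau:\al\mapsto\ov\al$ if $k=v/2$. A \emph{code} is a set $\Ga$ of vertices, called \emph{codewords}. We write $\Aut(\Ga)$ for its stabiliser in $\Aut(J(v,k))$ and $\de(\Ga)$ for the least distance between distinct codewords. A \emph{neighbour} of $\Ga$ is a non-codeword adjacent to a codeword. For $G\le\Aut(\Ga)$, the code is \emph{$G$-neighbour-transitive} if the codewords form one $G$-orbit and the neighbours form another.

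Liebler and Praeger \cite{LP} showed that if such a group $G\le\Sym(\V)$ is primitive and $\de(\Ga)\ge3$, then $G$ is $2$-transitive. The almost simple $2$-transitive groups outside the infinite families are called \emph{sporadic}. They are $L_2(11)$ with $v=11$; $A_7$ with $v=15$; $\M_{11}$ with $v=12$; $\M_v$ with $v\in\{11,12,22,23,24\}$; $\M_{22}.2$ with $v=22$; $\HS$ with $v=176$; and $\Co_3$ with $v=276$. Neunh\"offer and Praeger determined the codes for these groups.

\begin{table}[ht]
\centering\small
\begin{tabular}{rlrrrrll}\hline
Line&$G$&$v$&$k$&$\de(\Ga)$&$|\Ga|$&$\Ga$&$G_\ga$\\ \hline
1&$L_2(11)$&11&5&3&11&$2$-$(11,5,2)$ design&$A_5$\\
2&$A_7$&15&7&4&15&planes of $\mathrm{PG}(3,2)$&$L_2(7)$\\
3&$\M_{11}$&12&6&3&22&$3$-$(12,6,2)$ design (totals)&$A_6$\\
4&$\M_{22}$&22&6&4&77&$3$-$(22,6,1)$ design&$2^4{:}A_6$\\
5&&&7&4&176&heptads&$A_7$\\
6&&&8&4&330&octads&$2^3{:}L_3(2)$\\
7&&&10&4&616&decads&$\M_{10}$\\
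8&$\M_{22}.2$&22&6&4&77&$3$-$(22,6,1)$ design&$2^4{:}S_6$\\
9&&&7&3&352&heptads&$A_7$\\
10&&&8&4&330&octads&$2\times2^3{:}L_3(2)$\\
11&&&10&4&616&decads&$A_6.2^2$\\
12&$\M_{23}$&23&7&4&253&$4$-$(23,7,1)$ design&$2^4{:}A_7$\\
13&&&8&4&506&octads&$A_8$\\
14&&&11&4&1288&endecads&$\M_{11}$\\
15&$\M_{24}$&24&8&4&759&$5$-$(24,8,1)$ design&$2^4{:}A_8$\\
16&&&12&4&2576&dodecads&$\M_{12}$\\
17&$\HS$&176&50&36&176&$2$-$(176,50,14)$ design&$U_3(5){:}2$\\
18&&&56&32&1100&$2$-$(176,56,110)$ design&$L_3(4){:}2$\\
19&$\Co_3$&276&6&3&708400&$2$-$(276,6,280)$ design&$3_+^{1+4}{:}4S_6$\\
20&&&36&24&170775&$2$-$(276,36,2835)$ design&$2.\mathrm{Sp}_6(2)$\\
21&&&100&50&11178&$2$-$(276,100,1458)$ design&$\HS$\\
22&&&126&36&655776&$2$-$(276,126,136080)$ design&$U_3(5){:}S_3$\\ \hline
\end{tabular}
\caption{The codes of Theorem~\ref{main}, numbered as in \cite{NP}.}\label{codes}
\end{table}

\begin{theorem}[{\cite[Theorem 1]{NP}}]\label{main}
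Let $G$ be a sporadic $2$-transitive group on $\V$, and let $2\le k\le v/2$. If $\Ga$ is a $G$-neighbour-transitive code in $J(v,k)$ with $\de(\Ga)\ge3$, then some line of Table~\ref{codes} describes $G$, $v$, $k$, $\de(\Ga)$ and the codewords $\ga\in\Ga$. In Lines $3$ and $16$ the code is self-complementary and $\Aut(\Ga)=G\times\langle\tau\rangle$.
\end{theorem}

The only earlier proof known to us is the one in \cite{NP}. It descends through chains of maximal subgroups. It uses the computer system \textsf{GAP} for parts of the cases $\M_{22}.2$, $\M_{24}$ and $\HS$, for the whole case $\Co_3$, and for the minimum distances and self-complementarity. The proof below needs no descent and no machine calculation, and it consults a list of maximal subgroups only for $\HS$ and $\Co_3$. It rests on two lemmas, which we prove next.

\subsection{Strong incidence transitivity}

Throughout the paper $G$ and $\Ga$ are as in Theorem~\ref{main}, and $\ga\in\Ga$. Part (a) of the following lemma is the \emph{strong incidence transitivity} of \cite[Theorem 1.2]{LP}. Part (b) and the divisibility condition are also the starting point of \cite{NP}.

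\begin{lemma}\label{basic}
\begin{enumerate}
\item[(a)] $G_\ga$ is transitive on $\ga\times\ov\ga$. In particular $k(v-k)$ divides $|G_\ga|$.
\item[(b)] The only nonempty proper $G_\ga$-invariant subsets of $\V$ are $\ga$ and $\ov\ga$. Hence an intransitive subgroup of $G$ containing $G_\ga$ equals $G_\ga$.
\item[(c)] If $G$ is $t$-transitive, then $k\ge t+2$ and $\Ga$ is a $t$-design.
\end{enumerate}
\end{lemma}

\begin{proof}
The vertices adjacent to $\ga$ are the sets $(\ga\setminus\{u\})\cup\{w\}$ with $(u,w)\in\ga\times\ov\ga$. Since $\de(\Ga)\ge3$, each is a neighbour of $\Ga$ and is adjacent to no other codeword. So an element of $G$ taking one of them to another fixes $\ga$. This proves (a), and (b) follows.

A set consisting of $k-2$ points of $\ga$ and one point of $\ov\ga$ lies in no codeword, again because $\de(\Ga)\ge3$. So $G$ is not $(k-1)$-transitive, which gives (c).
\end{proof}

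\subsection{An approach through equiangular lines}\label{lines}

In this subsection $G$ is $\HS$ or $\Co_3$, and $(n,N)=(22,40)$ or $(23,60)$ respectively. We use the classical equiangular lines of these groups \cite{LS,Tay}, \cite[Chapter 10]{CS}. The group $G$ acts orthogonally and irreducibly on $\R^n$, and there are vectors $x_u$, $u\in\V$, with
\[
x_u\cdot x_u=5,\qquad x_u\cdot x_w=\pm1\quad(u\ne w),\qquad x_u^g=\pm x_{u^g}\quad(g\in G).
\]
A subgroup $\HS$ of $\Co_3$ has orbits of lengths $100$ and $176$ on the $276$ points. The vectors of the longer orbit span a hyperplane and form the system for $\HS$.

For $\al\subseteq\V$ let $F_\al=\sum_{u\in\al}x_ux_u\T$. This matrix is positive semidefinite, and
\begin{equation}\label{traces}
\tr F_\al=5|\al|,\qquad
\tr(F_\al F_\beta)=\sum_{u\in\al,\,w\in\beta}(x_u\cdot x_w)^2=|\al||\beta|+24|\al\cap\beta|.
\end{equation}
Since $5v=nN$ and $v(v+24)=nN^2$, we get $\tr\bigl((F_\V-NI)^2\bigr)=0$. Thus $F_\V=NI$, that is,
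\begin{equation}\label{frame}
\sum_{u\in\V}(y\cdot x_u)(y'\cdot x_u)=N\,y\cdot y'\qquad(y,y'\in\R^n).
\end{equation}
It also follows from \eqref{traces} that, for sets of equal size,
\begin{equation}\label{dist}
d(\al,\beta)=\tfrac1{48}\tr\bigl((F_\al-F_\beta)^2\bigr).
\end{equation}

\begin{lemma}\label{spec}
One of the following holds.
\begin{enumerate}
\item[(i)] $G=\HS$, $k=56$, and $F_\ga$ has eigenvalues $40,12,0$ with multiplicities $1,20,1$.
\item[(ii)] For $\al=\ga$ or $\ov\ga$, the matrix $F_\al$ is $a$ times an orthogonal projection of rank $m$, where $a<N$ is an integer, $a(25-m)=120$ and $|\al|=5a-24$.
\end{enumerate}
Consequently $F_\ga F_{\ov\ga}$ has rank greater than $1$, and
\[
k\in\{16,36,50,56,80\}\ \text{ if }G=\HS,\qquad k\in\{6,36,96,100,126\}\ \text{ if }G=\Co_3.
\]
\end{lemma}

\begin{proof}
Put $F=F_\ga$, so that $F_{\ov\ga}=NI-F$. For $(u,w)\in\ga\times\ov\ga$, the integer $x_u\T Fx_w/(x_u\cdot x_w)$ does not change when vectors are replaced by their negatives. By Lemma~\ref{basic}(a) it therefore has a constant value $a$, so $x_u\T(F-aI)x_w=0$. Multiplying by $x_u$ on the left and $x_w\T$ on the right, and summing over $\ga\times\ov\ga$, we obtain
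\[
F(F-aI)(NI-F)=0.
\]
The eigenvalues of $F$ lie in $[0,N]$, and $\tr(F(NI-F))=k(v-k)>0$. Hence $a$ is an eigenvalue and $0<a<N$. Put $b=N-a$, and let $p,m,q$ be the multiplicities of $N,a,0$. Then $F_\ga F_{\ov\ga}$ has rank $m$, and \eqref{traces} gives
\[
5k=pN+ma,\qquad 5(v-k)=qN+mb,\qquad k(v-k)=mab.
\]
Multiply the first two equations and divide by the third. Using $p+m+q=n$, we find
\begin{equation}\label{key}
\frac{pb}{a}+\frac{qa}{b}+\frac{pqN^2}{mab}=25-n.
\end{equation}

Suppose that $pq>0$. The left side of \eqref{key} is at least $2\sqrt{pq}+4pq/23$. This exceeds $2$, and it exceeds $3$ if $pq\ge2$. So $n=22$, $p=q=1$ and $m=20$. Now \eqref{key} gives $ab=336$, so $a\in\{12,28\}$. As $k=8+4a\le88$, we have (i).

Suppose that $pq=0$. If $p=0$ take $\al=\ga$. Otherwise take $\al=\ov\ga$ and interchange the names $a$ and $b$. Then $a$ is the only nonzero eigenvalue of $F_\al$, and \eqref{traces} gives $5|\al|=ma$ and $|\al|(|\al|+24)=ma^2$. These equations yield (ii).

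In case (ii), $a$ divides $120$, and $a\ge6$ because $|\al|>1$. So $m\ge5$ and
\[
|\al|\in\{6,16,26,36,51,76,96,126,176\},\qquad |\al|<v.
\]
Finally, $|\al|(v-|\al|)$ divides $|G|$, which is prime to $13$, $17$ and $19$. This leaves the stated values of $k$.
\end{proof}

\subsection{Summary of the earlier work used}

Comparing the traces of $F_\al$ and $F_\al^2$ is the classical argument for the relative bound on equiangular lines, and case (ii) is the case of equality \cite[Theorem 3.6]{LS}. Line systems with three eigenvalues, as in case (i), are studied in \cite{GKMS}. The subsystems of $176$, $126$ and $36$ lines that we meet are all known; see \cite{LS,Tay,Gil}. What we add is the observation that neighbour-transitivity forces these spectra.

We quote standard facts about the Golay code \cite{CS}, designs \cite{CvL} and the Higman--Sims graph \cite{BVM}, stating them where they are needed. From the Atlas \cite{At} we take group orders, the names of stabilisers and a few character values. We also use the maximal subgroups of $\HS$ and $\Co_3$, determined in \cite{Mag,Fin}, which are likewise the input to the search in \cite{NP}.

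The paper \cite{NP} also verifies that every line of Table~\ref{codes} occurs, and finds five strongly incidence transitive codes with $\de(\Ga)=2$. These results are not part of Theorem~\ref{main}, and we neither use nor reprove them.

\section{Proof of Theorem~\ref{main}}

We take the groups in turn. In each case $\Ga$ is the $G$-orbit of $\ga$. So $|\Ga|=|G:G_\ga|$, and $\Ga$ is a $2$-$(v,k,\lambda)$ design with $\lambda v(v-1)=|\Ga|k(k-1)$. If $\Ga$ is self-complementary, then $\Aut(\Ga)=A\times\langle\tau\rangle$, where $A=\Aut(\Ga)\cap\Sym(\V)$.

\subsection{$G=L_2(11)$ with $v=11$}

By Lemma~\ref{basic}, $k\in\{4,5\}$ and $k(11-k)$ divides $660$. So $k=5$. No triple lies in two codewords, so $|\Ga|\le\binom{11}3/10<22$. Also $11$ divides $|\Ga|$, since $\Ga$ is a $1$-design. Thus $|\Ga|=11$, $\lambda=2$ and $\de(\Ga)=3$, as in Line~1.

\subsection{$G=A_7$ with $v=15$}

Here $\V$ is the point set of $\mathrm{PG}(3,2)$, that is, the set of nonzero vectors of $\mathbb F_2^4$. Since $4\le k\le7$ and $k(15-k)$ divides $2520$, we have $k=7$. An element of order $7$ in $G_\ga$ has three orbits: a point $e$, a plane $\pi$, and $e+\pi$. The vectors in $e+\pi$ sum to $e$, whereas $G_\ga$ fixes no point. So $\ga=\pi$. Being transitive on points, $G$ is transitive on planes. Two planes share three points, so $\de(\Ga)=4$, as in Line~2.

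\subsection{$G=\M_{11}$ or $\M_{12}$ with $v=11$ or $12$}

Lemma~\ref{basic}(c) excludes the $4$-transitive action of $\M_{11}$ and the $5$-transitive action of $\M_{12}$. So $G=\M_{11}$ is $3$-transitive on $12$ points, and $k=6$ since $35\nmid|G|$. Let $\mu$ be the number of codewords through a triple. They are disjoint outside the triple, so $\mu\le3$. As $\lambda=10\mu/4$ is an integer, $\mu=2$. Hence $|\Ga|=22$, $\de(\Ga)=3$ and $G_\ga=A_6$, as in Line~3.

The derived design at a point is a $2$-$(11,5,2)$ design. This design is symmetric and has exactly $660$ automorphisms \cite{CvL}. Thus two codewords that meet share three points, and $\ga$ meets $6\cdot10/3=20$ other codewords. The remaining codeword is $\ov\ga$, so $\Ga$ is self-complementary. Moreover $|A|\le12\cdot660=|G|$, so $A=G$.

\subsection{$G=\M_{22}$, $\M_{22}.2$, $\M_{23}$ or $\M_{24}$ with $v=22$, $23$ or $24$}

Let $\C$ be the extended binary Golay code on $\Omega=\V\cup Z$, where $|Z|=24-v$. Then $G$ is the pointwise or setwise stabiliser of $Z$ in $\Aut(\C)=\M_{24}$. We identify binary vectors with subsets and use the following facts \cite[Chapters 10 and 11]{CS}.
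\begin{enumerate}
\item[(G1)] $\C$ consists of $\emptyset$, $\Omega$, $759$ octads, their complements, and $2576$ dodecads. Every $5$-set lies in a unique octad, so the five octads through a $4$-set partition the other $20$ points.
\item[(G2)] A coset of $\C$ contains either a unique set of size at most $3$, or exactly six $4$-sets (\emph{tetrads}), which partition $\Omega$. The group $\M_{24}$ is transitive on the $1771$ such partitions, and the stabiliser of one induces $S_6$ on its tetrads.
\item[(G3)] The pointwise stabiliser of $Z$ is transitive on the octads, and on the dodecads, having a given intersection with $Z$.
\end{enumerate}

\emph{We claim that $\ga=c\cap\V$ for some $c\in\C$.} Note that $k\ge5$ and that $G_\ga$ fixes the coset $\ga+\C$. If this coset contains a set $\al$ of size at most $3$, then $\al\cap\V$ is $G_\ga$-invariant. It is therefore empty, and we take $c=\ga+\al$.

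Otherwise $G_\ga$ permutes the six tetrads in the coset. If one pair in $\ga\times\ov\ga$ lay in a tetrad, then every such pair would, which is impossible as $|\ov\ga|>3$. So $\ga=c\cap\V$ for a union $c$ of at least two tetrads. A union of exactly two lies in $\C$, so it suffices to exclude three or more. If $Z\ne\emptyset$, the tetrads meeting $Z$ cover a nonempty $G_\ga$-invariant subset of $\V$ of size at most $6$. This subset must be $\ga$, so there are two tetrads in $c$. If $Z=\emptyset$ and $\ga$ consists of three tetrads, then $|\Ga|=1771\binom63=35420$ by (G2). But the balls of radius $1$ about the codewords are disjoint and have size $145$, while $35420\cdot145>\binom{24}{12}=2704156$. This proves the claim.

As $0<|c|\le k+|Z|\le13$, the word $c$ is an octad or a dodecad. The case $(v,k)=(22,11)$ is impossible because $11^2\nmid|G|$, so a dodecad $c$ contains $Z$. By (G3), the remaining choices of $|c|$ and $c\cap Z$ give the orbits in Lines 4--16. Line~5 covers two codes, one for each point of $Z$, and Line~9 is their union.

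\emph{Minimum distances.} In Line~9, the octad through four points of $\ga$ and the point of $Z\setminus c$ gives a codeword at distance $3$ from $\ga$. In the other lines, the codewords are the sets $c'\cap\V$ with $c'\in\C$, $|c'|=|c|$ and $c'\cap Z=c\cap Z$. Such a codeword has distance $|c+c'|/2$ from $\ga$, so $\de(\Ga)\ge4$. We now find $c'$ attaining this bound.

If $c$ is an octad, choose a $4$-subset of $c$ containing $c\cap Z$. At most two of the four other octads through it meet $Z\setminus c$, and any other serves as $c'$. If $c$ is a dodecad, choose a $4$-subset of $\ga$. Each of the five octads $o$ through it meets $c$ in $4$ or $6$ points, since $c+o\in\C$. These octads partition the other eight points of $c$, so one of them meets $c$ in the $4$-subset alone. For that octad, take $c'=c+o$.

In Line~16 the complement of a dodecad is a dodecad. The dodecads span $\C$, because $2576>|\C|/2$. Hence $A=\Aut(\C)=G$.

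\begin{table}[ht]
\centering\small
\begin{tabular}{ll@{\qquad\qquad}ll}\hline
In $\HS$&Order&In $\Co_3$&Order\\ \hline
$\M_{22}$&$2^7\cdot3^2\cdot5\cdot7\cdot11$&$\mathrm{McL}{:}2$&$2^8\cdot3^6\cdot5^3\cdot7\cdot11$\\
$U_3(5){:}2$ (two classes)&$2^5\cdot3^2\cdot5^3\cdot7$&$\HS$&$2^9\cdot3^2\cdot5^3\cdot7\cdot11$\\
$L_3(4){:}2$&$2^7\cdot3^2\cdot5\cdot7$&$U_4(3).2^2$&$2^9\cdot3^6\cdot5\cdot7$\\
$S_8$&$2^7\cdot3^2\cdot5\cdot7$&$\M_{23}$&$2^7\cdot3^2\cdot5\cdot7\cdot11\cdot23$\\
$2^4.S_6$&$2^8\cdot3^2\cdot5$&$3^5{:}(2\times\M_{11})$&$2^5\cdot3^7\cdot5\cdot11$\\
$4^3{:}L_3(2)$&$2^9\cdot3\cdot7$&$2.\mathrm{Sp}_6(2)$&$2^{10}\cdot3^4\cdot5\cdot7$\\
$\M_{11}$ (two classes)&$2^4\cdot3^2\cdot5\cdot11$&$U_3(5){:}S_3$&$2^5\cdot3^3\cdot5^3\cdot7$\\
$4.2^4.S_5$&$2^9\cdot3\cdot5$&$3_+^{1+4}{:}4S_6$&$2^6\cdot3^7\cdot5$\\
$2\times A_6.2^2$&$2^6\cdot3^2\cdot5$&$2^4.A_8$&$2^{10}\cdot3^2\cdot5\cdot7$\\
$5{:}4\times A_5$&$2^4\cdot3\cdot5^2$&$L_3(4).D_{12}$&$2^8\cdot3^3\cdot5\cdot7$\\
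&&$2\times\M_{12}$&$2^7\cdot3^3\cdot5\cdot11$\\
&&$2^2.[2^73^2].S_3$&$2^{10}\cdot3^3$\\
&&$S_3\times L_2(8){:}3$&$2^4\cdot3^4\cdot7$\\
&&$A_4\times S_5$&$2^5\cdot3^2\cdot5$\\ \hline
\end{tabular}
\caption{The maximal subgroups of $\HS$ and $\Co_3$, from \cite{At}.}\label{max}
\end{table}

\subsection{$G=\HS$ with $v=176$}

Let $H$ be a maximal subgroup containing $G_\ga$. By Lemma~\ref{spec}, $k(176-k)$ is divisible by $35$ or by $2^9\cdot5$. By Table~\ref{max}, $H$ is therefore $U_3(5){:}2$, $S_8$, $4.2^4.S_5$, $\M_{22}$ or $L_3(4){:}2$. Apart from $\M_{22}$ these groups have order prime to $11$, so they are intransitive and $H=G_\ga$.

If $H=U_3(5){:}2$, then $|\Ga|=176$. Of the five values of $k$, only $50$ makes $\lambda=k(k-1)/175$ an integer. So $\Ga$ is a symmetric $2$-$(176,50,14)$ design and $\de(\Ga)=50-14=36$, as in Line~17.

The group $S_8$ stabilises an $8$-set, a \emph{conic} of Higman's geometry \cite{Hig}. Since $k\ne8$, we have $H\ne S_8$. Note that each point lies on $50$ of the $1100$ conics, and each pair of points on two.

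The group $4.2^4.S_5$ centralises an involution with $16$ fixed points \cite{At}, so it would give $k=16$. Fix $u\in\ga$. The $50$ conics through $u$ cover $\ov\ga$ twice, and $2\cdot160>6\cdot50$, so some conic meets $\ga$ in $u$ alone. By Lemma~\ref{basic}(a), the conics with this property cover every point of $\ov\ga$ equally often, once or twice. Each has seven points in $\ov\ga$, but $7$ divides neither $160$ nor $320$. So this case does not occur.

The last two groups are the stabilisers of a vertex and of an edge in the Higman--Sims graph, which is strongly regular with parameters $(100,22,0,6)$. The $G$-module $\R^{22}$ is its $(-8)$-eigenspace \cite{At,BVM}. Projecting the vertices $i$ into this space and scaling, we get vectors $r_i$ permuted by $G$, with $r_i\cdot r_j=11$, $-4$ or $1$ according as $i,j$ are equal, adjacent or neither. The group $\M_{22}$ is transitive on $\V$, as the permutation characters $1+22+77$ and $1+175$ have inner product $1$. So \eqref{frame} gives
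\begin{equation}\label{flat}
(r_i\cdot x_u)^2=40\cdot11/176=5/2\qquad\text{for all $i$ and $u$.}
\end{equation}

Suppose that $G_\ga$ fixes a vertex $i$. Choose the signs of the $x_u$ so that all $r_i\cdot x_u>0$. Then $G_\ga$ permutes the $x_u$, so $x_u\cdot x_w$ is constant on $\ga\times\ov\ga$. Hence $F_\ga F_{\ov\ga}=\pm(\sum_{\ga}x_u)(\sum_{\ov\ga}x_w)\T$ has rank at most $1$, contrary to Lemma~\ref{spec}.

Finally let $G_\ga=L_3(4){:}2$ be the stabiliser of an edge $ij$. Put $s=r_i+r_j$ and $t=r_i-r_j$, so that $s\cdot s=14$ and $t\cdot t=30$. By \eqref{flat}, for each $u$ either $s\cdot x_u=0$, or $t\cdot x_u=0$ and $(s\cdot x_u)^2=10$. By \eqref{frame} the second alternative holds for $40\cdot14/10=56$ points. These points form $\ga$, by Lemma~\ref{basic}(b). Thus $F_\ga t=0$ and $F_\ga s=40s$, and Lemma~\ref{spec}(i) gives
\[
F_\ga=12I+2ss\T-\tfrac25tt\T.
\]
Let $\ga',s',t'$ belong to another edge. By \eqref{dist},
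\[
24\,d(\ga,\ga')=928-4(s\cdot s')^2-\tfrac4{25}(t\cdot t')^2+\tfrac45(s\cdot t')^2+\tfrac45(t\cdot s')^2.
\]
If the two edges meet, then $(|s\cdot s'|,|t\cdot t'|)=(4,20)$. Otherwise, as there are no triangles, they are joined by $0$, $1$ or $2$ disjoint edges, and this pair is $(4,0)$, $(1,5)$ or $(6,10)$. So the right side is at least $928-160=24\cdot32$. Equality holds for opposite edges of a quadrangle, where $s\cdot t'=t\cdot s'=0$. Hence $\de(\Ga)=32$, as in Line~18.

\subsection{$G=\Co_3$ with $v=276$}

Let $\chi$ be the character of $\R^{23}$, which is rational. We use the following facts from \cite{At}.
\begin{enumerate}
\item[(C1)] Elements of classes $2A$, $3A$, $5A$ fix $36$, $6$, $1$ points respectively. Elements of orders $7$ and $11$ fix $3$ points and $1$ point respectively.
\item[(C2)] The normalisers of cyclic subgroups of types $2A$ and $3A$ are $2.\mathrm{Sp}_6(2)$ and $3^{1+4}_+{:}4S_6$. Some four-group has all its involutions in $2A$.
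\item[(C3)] $\chi(2A)=7$, $\chi(5A)=-2$, and $\chi(g)\le7$ for all $g\ne1$.
\end{enumerate}

\emph{The stabiliser.} Let $H$ be a maximal subgroup containing $G_\ga$. By Lemma~\ref{spec}, either $k\in\{100,126\}$ and $25$ divides $|H|$, or $k\in\{6,36,96\}$ and $135$ divides $|H|$. So $H\ne\M_{23}$, and Table~\ref{max} shows that $23\nmid|H|$. Thus $H$ is intransitive and $H=G_\ga$. Reducing $k$ modulo $7$ and $11$ and using (C1), we see that
\[
7\text{ divides }|H|\ \Longrightarrow\ k\ne6,96,\qquad\qquad 11\text{ divides }|H|\ \Longrightarrow\ k=100.
\]

Suppose that $25$ divides $|H|$. As $H$ is not the point stabiliser $\mathrm{McL}{:}2$, either $H=\HS$ and $k=100$, or $H=U_3(5){:}S_3$. In the second case neither $36\cdot240$ nor $100\cdot176$ divides $|H|$, so $k=126$.

Otherwise $|H|$ is divisible by $135$ and not by $11$, which leaves four groups. For $3^{1+4}_+{:}4S_6$ and $2.\mathrm{Sp}_6(2)$, (C1) and (C2) show that $\ga$ is the fixed point set of an element of $3A$ or $2A$, with $k=6$ or $36$. For $U_4(3).2^2$ and $L_3(4).D_{12}$ we would have $k=36$. The orbits on $\ga$ of the normal subgroup $U_4(3)$ or $L_3(4)$ would then have a common length dividing $36$. Neither group has a proper subgroup of such an index \cite{At}. So an element of order $7$ would fix $36$ points, contrary to (C1).

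We have reached Lines 19--22, and it remains to find their minimum distances.

\medskip
\emph{Line 19.} Since $708400\binom63>\binom{276}3$, some triple lies in two codewords. So $\de(\Ga)=3$.

\medskip
\emph{Line 20.} Let $\ga$ be the fixed point set of $g\in2A$. The vectors $x_u$, $u\in\ga$, are pairwise non-orthogonal eigenvectors of $g$, so they lie in one eigenspace. By Lemma~\ref{spec}(ii), $F_\ga$ is $12$ times the projection onto their span, which has dimension $15$. The eigenvalues $1$ and $-1$ of $g$ have multiplicities $15$ and $8$, so $F_\ga=6(I+g)$. If $\ga'$ belongs to another involution $g'\in2A$, then \eqref{dist} gives
\[
d(\ga,\ga')=\tfrac32\bigl(23-\chi(gg')\bigr).
\]
By (C2) and (C3) the minimum is $24$.

\medskip
\emph{Line 21.} Let $\Delta$ be the set of the $11178$ orbits of length $100$ of the conjugates of $\HS$. In Line~21 we have $\Ga=\Delta$, but the following argument makes no assumption on $\Ga$.

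For $\al\in\Delta$, let $f_\al$ be a unit normal to the hyperplane spanned by the vectors of $\ov\al$. Applying \eqref{frame} to each of the two line systems, we get $F_{\ov\al}=40(I-f_\al f_\al\T)$ and, by transitivity, $(f_\al\cdot x_u)^2=3/5$ for all $u\in\al$. Let $\al,\beta\in\Delta$ be distinct, and put $j=100\,f_\al\cdot f_\beta$. By \eqref{frame}, $j$ is a sum of $|\al\cap\beta|$ terms $\pm1$. By \eqref{dist},
\[
100-|\al\cap\beta|=d(\ov\al,\ov\beta)=(10^4-j^2)/150.
\]
This is a positive integer, so $j$ is a nonzero multiple of $10$ with $|j|<100$. The inequality $|j|\le|\al\cap\beta|$ now reads $(|j|-50)(|j|-100)\ge0$. Therefore
\begin{equation}\label{cos}
10\,f_\al\cdot f_\beta\ \text{ is a nonzero integer of absolute value at most }5.
\end{equation}
In particular $d(\al,\beta)\ge50$, with equality when $f_\al\cdot f_\beta=\pm\frac12$.

Let $z\in5A$, with fixed point $u_0$. Having odd order, $z$ fixes pointwise every line that it stabilises. Its fixed space has dimension $(23-4\cdot2)/5=3$ and contains $x_{u_0}$. Let $K$ be the plane orthogonal to $x_{u_0}$ in this space. Since $11178\equiv3\pmod5$, the element $z$ fixes three sets $\al_1,\al_2,\al_3\in\Delta$. None contains $u_0$, because $5$ divides $100$. So their normals $f_1,f_2,f_3$ lie in $K$. By \eqref{cos} they span three coplanar lines at mutual angles of at least $60^\circ$. These angles must then equal $60^\circ$, so $\de(\Delta)=50$.

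We choose signs so that $f_1+f_2+f_3=0$. The orthogonal projection onto $K$ is then $\frac23\sum_if_if_i\T$.

\medskip
\emph{Line 22.} The subgroup $U_3(5)$ of $G_\ga$ contains a Sylow $5$-subgroup of $G$, so we may choose $\ga\in\Ga$ with $z\in U_3(5)$. Then $u_0\in\ga$, since $5\nmid126$. By Lemma~\ref{spec}(ii), $F_\ga$ is $30$ times a projection of rank $21$. Its kernel is a plane orthogonal to every $x_u$ with $u\in\ga$, and the perfect group $U_3(5)$ acts trivially on this plane. So the kernel is $K$, and
\[
F_\ga=30I-20\sum_if_if_i\T.
\]
Let $\ga'=\ga^g\ne\ga$ with $g\in G$, and put $e_{ij}=10\,f_i\cdot f_j^g$. By \eqref{dist},
\[
d(\ga,\ga')=75-\tfrac16\sum_{i,j}e_{ij}^2.
\]
Each row of $(e_{ij})$ sums to $0$. If $f_i=\pm f_j^g$ for some $j$, then the squares in row $i$ sum to $100+25+25=150$. This happens for at most one $i$, since otherwise $K=K^g$ and $F_\ga=F_{\ga'}$. By \eqref{cos}, the squares in any other row sum to at most $25+16+1=42$. Hence $d(\ga,\ga')\ge75-(150+42+42)/6=36$.

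For the reverse inequality, note that $\ga\subset\ov{\al_1}$ because $f_1\in K$. The stabiliser $\HS$ of $\al_1$ is $2$-transitive on the $176$ points of $\ov{\al_1}$, so the images of $\ga$ under it form a $2$-design. By Fisher's inequality this design has $B\ge176$ blocks. Each point lies on $126B/176$ of them, so the other blocks meet $\ga$ on average in
\[
126\cdot\frac{126B/176-1}{B-1}\ \ge\ 126\cdot\frac{125}{175}=90
\]
points. Some other codeword is therefore within distance $36$ of $\ga$, and $\de(\Ga)=36$. This completes the proof of Theorem~\ref{main}. \qed

\end{document}
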